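\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\bS}{\mathbb S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cx}{\mathcal X}
\newcommand{\Ui}{\mathbf U^\imath}
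\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Vertex operators and symmetric pairs of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\imath$quivers for which the symmetric subalgebra $\fk$, the classical limit of the $\imath$quantum group, is separated by its finite-dimensional modules. All split types have this property. In nondegenerate simply laced indefinite type, we construct an infinite series of simple finite-dimensional modules and compute their dimensions and the image of $\fk$ on each of them. In particular, $\fk(E_{10})$ is a dense subalgebra of an infinite product of orthogonal Lie algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

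\section{Introduction}

The $\imath$quantum group $\Ui$ of Letzter \cite{Let99} and Kolb \cite{Ko14} deforms the enveloping algebra of a symmetric subalgebra $\fk=\fg^\theta$ of a Kac-Moody algebra $\fg$. In quasi-split type its structure is now well understood. It has a Serre presentation \cite{CLW21}, and its universal version embeds in the $\imath$Hall algebra of an $\imath$quiver $(Q,\tau)$. This embedding is due to Lu and Wang \cite{LW23} for virtually acyclic $\imath$quivers, and to Lu and Shang \cite{LS23} in general. Far less is known about modules. Beyond finite and affine types, it has been unclear even for $\fk$ whether finite-dimensional modules are plentiful or exceptional.

A Kac-Moody algebra of indefinite type has no nontrivial finite-dimensional module. It was therefore a surprise when supergravity produced modules of dimensions $32$ and $320$ for the split symmetric subalgebra $\fk(E_{10})$ \cite{BHP05,BHP06,DKN06}. Hainke, K\"ohl and Levy \cite{HKL15} extended the first one to symmetrizable type. Kleinschmidt and Nicolai \cite{KN13} found two more, of dimensions $1728$ and $7040$, which were studied further in \cite{LK18,La24}. Two questions arise from this work. Does the list continue indefinitely, with modules that are not built from earlier ones by tensor products? Is $\fk$ \emph{residually finite-dimensional}, that is, does each nonzero element act nontrivially on some finite-dimensional module? The affine case is treated in \cite{KKLN22}. To our knowledge both questions were open for $E_{10}$, and for simply laced indefinite types in general.

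We answer both questions. For an arbitrary $\imath$quiver with Cartan matrix $(c_{ij})$, Theorem \ref{thm:main} states that $\fk$ is residually finite-dimensional if and only if the matrix
\[
(c_{ij}-c_{i,\tau j})_{i,j\in\J}
\]
is positive definite, where $\J$ represents the $\tau$-orbits with $c_{i,\tau i}=0$. In split type the condition is empty, and the conclusion extends to all symmetrizable Cartan matrices. In nondegenerate simply laced indefinite type of rank $r$, Theorem \ref{thm:spin} gives simple modules $\cp_N\otimes S$ for all $N\ge1$, where $S$ is a Clifford module and
\[
\sum_{N\ge0}\dim\cp_N\,t^N=\prod_{n\ge1}\frac{1-t^{2n}}{(1-t^{2n-1})^r}.
\]
It also determines the image of $\fk$ on these modules. For $E_{10}$ we obtain an embedding
\[
\fk(E_{10})\hookrightarrow \mathfrak{so}_{32}\times\mathfrak{so}_{320}\times\mathfrak{so}_{1728}\times\mathfrak{so}_{7040}\times\mathfrak{so}_{24288}\times\mathfrak{so}_{74304}\times\cdots
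\]
that surjects onto every finite partial product.

The construction joins two classical tools. Frenkel \cite{Fr85} and Borcherds \cite{Bo86} realized $\fg$ by vertex operators on an indefinite lattice. Lepowsky \cite{Lep85} and Frenkel, Lepowsky and Meurman \cite{FLM88} constructed twisted modules for such operators. In finite type the resulting action of $\fk$ is familiar from twisted affine algebras. Our starting point is that the twist by $\theta$ removes the directions of the lattice on which $\theta=-1$, so the graded pieces can be finite-dimensional for an indefinite lattice as well. Simplicity is proved using the Zariski density of the Weyl group \cite{BH04} and a null vector, whose use is suggested by the no-ghost theorem \cite{GT72}.

All our results concern the classical limit $v=1$. We do not know whether the modules deform to $\Ui$ at generic $v$; see Remark \ref{rem:quantum}.

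Sections \ref{sec:lattice} and \ref{sec:pairs} collect what we need on lattice vertex algebras and symmetric pairs, and show that $\fk$ acts faithfully on twisted modules. The simple modules are constructed in Section \ref{sec:spin}. Section \ref{sec:main} contains the criterion for arbitrary $\imath$quivers and the applications. The ground field is $\C$.

\section{$\imath$Quivers and lattice vertex algebras}
\label{sec:lattice}

In this section we attach a vertex algebra with an involution to an $\imath$quiver, and recall its twisted modules from \cite{Lep85,FLM88,DL96,BK04}.

\subsection{$\imath$Quivers}

Let $Q$ be a finite quiver without loops, with vertex set $\I$. Oriented cycles are allowed. Let $\tau$ be an automorphism of $Q$ with $\tau^2=\Id$. On $\Z^\I=\bigoplus_i\Z\alpha_i$ we have the Euler form and its symmetrization
\[
\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-\#\{\text{arrows }i\to j\},\qquad (\lambda,\mu)=\langle\lambda,\mu\rangle+\langle\mu,\lambda\rangle .
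\]
Put $c_{ij}=(\alpha_i,\alpha_j)$ and $C=(c_{ij})$. The integer $c_{i,\tau i}=2\langle\alpha_i,\alpha_{\tau i}\rangle$ is even, so $\I$ is the disjoint union of
\[
\I_+=\{i\mid c_{i,\tau i}\in\{0,2\}\},\qquad \I_-=\{i\mid c_{i,\tau i}\le-2\}.
\]
Let $\J$ be a set of representatives of the $\tau$-orbits in $\{i\mid c_{i,\tau i}=0\}$, and define the symmetric matrix
\begin{equation}\label{eq:Ci}
C^\imath=(c^\imath_{ij})_{i,j\in\J},\qquad c^\imath_{ij}=c_{ij}-c_{i,\tau j}=\tfrac12(\alpha_i-\alpha_{\tau i},\alpha_j-\alpha_{\tau j}).
\end{equation}
Whether $C^\imath$ is positive definite does not depend on the choice of $\J$. The empty matrix counts as positive definite.

If $\det C\ne0$, let $\Lambda=\Z^\I$. Otherwise let $\Lambda=\Z^\I\oplus\bigoplus_i\Z\omega_i$, with $\langle\alpha_i,\omega_j\rangle=\delta_{ij}$, $\langle\omega_j,-\rangle=0$ and $\tau\omega_i=\omega_{\tau i}$. In both cases $\Lambda$ is a nondegenerate even lattice, and $\theta=-\tau$ preserves the Euler form. Put $\fh=\C\otimes\Lambda$, and let $\pi=\frac12(1+\theta)$ be the projection onto $\fh^\theta$.

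\subsection{Lattice vertex algebras}

Let $\C_\varepsilon[\Lambda]$ be the algebra with basis $e^\lambda$, $\lambda\in\Lambda$, and product $e^\lambda e^\mu=(-1)^{\langle\lambda,\mu\rangle}e^{\lambda+\mu}$. The lattice vertex algebra
\[
V=S\Big(\bigoplus_{n>0}\fh(-n)\Big)\otimes\C_\varepsilon[\Lambda]
\]
is a simple, $\Lambda$-graded, conformal vertex algebra \cite[\S5.4--5.5]{Ka98}. Its component of degree $\lambda$ has lowest conformal weight $\frac12(\lambda,\lambda)$, and $e^\lambda$ spans that weight space. We write $\partial$ for the translation operator and $L_m$ for the Virasoro operators. The quotient $V/\partial V$ is a Lie algebra under $[a,c]=a_{(0)}c$, and it acts on $V$ by $a\mapsto a_{(0)}$.

Since $\theta$ preserves the Euler form, the assignments $h(-n)\mapsto(\theta h)(-n)$ and $e^\lambda\mapsto e^{\theta\lambda}$ define an involution of $V$. We denote it by $\theta$ as well.

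\subsection{Twisted modules}

A $\theta$-twisted $V$-module $M$ carries fields $Y_M(a,z)=\sum_{n\in\frac12\Z}a_{(n)}z^{-n-1}$ satisfying the twisted Jacobi identity. We use two standard consequences of this identity. First,
\begin{equation}\label{eq:zero}
[a_{(0)},Y_M(c,z)]=Y_M(a_{(0)}c,z),\qquad(\partial a)_{(0)}=0\qquad(a\in V^\theta,\ c\in V).
\end{equation}
Second, $\{c\mid Y_M(c,z)=0\}$ is an ideal of $V$.

\begin{proposition}[\cite{Lep85,DL96,BK04}]\label{prop:twisted}
There is a nonzero $\theta$-twisted $V$-module $M=\bigoplus_{n,\mu}M_{n,\mu}$, where $n\in\frac12\N$ and $\mu$ runs over a coset of $\pi(\Lambda)$ in $\mathbb Q\otimes\pi(\Lambda)$, with the following properties.
\begin{enumerate}
\item Each $M_{n,\mu}$ is finite-dimensional.
\item On $M_{n,\mu}$, the operator $L_0$ is the scalar $n+\frac12(\mu,\mu)$ plus a constant independent of $n$ and $\mu$. The zero mode of $h\in\fh^\theta$ is the scalar $(h,\mu)$.
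\item The modes of $e^\lambda$ shift $\mu$ by $\pi(\lambda)$.
\end{enumerate}
\end{proposition}

Here $n$ is the degree in the twisted Heisenberg Fock space. The lattice is not required to be positive definite.

\section{Kac-Moody algebras and symmetric pairs}
\label{sec:pairs}

In this section we recall the pair $(\fg,\fk)$ and let $\fk$ act on twisted modules.

\subsection{Kac-Moody algebras}

Let $\fg$ be the derived Kac-Moody algebra of $C$, with Chevalley generators $e_i,f_i,h_i$, and let $\fn^-$ be generated by the $f_i$. By the Gabber-Kac theorem \cite[Theorem 9.11]{Ka90}, $\fg$ is defined by the Chevalley-Serre relations and $\fn^-$ by the Serre relations. Moreover, every nonzero $\Z^\I$-graded ideal of $\fg$ meets $\bigoplus_i\C h_i$ nontrivially.

\begin{lemma}[\cite{Fr85,Bo86}]\label{lem:FB}
There is a homomorphism $\fg\to V/\partial V$ with
\[
e_i\mapsto e^{\alpha_i},\qquad f_i\mapsto-e^{-\alpha_i},\qquad h_i\mapsto\alpha_i(-1).
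\]
Its image is represented by vectors of conformal weight $1$, and the resulting action of $\fg$ on $V$ is faithful.
\end{lemma}

For the last assertion, note that the kernel of the action is a graded ideal. It meets $\bigoplus_i\C h_i$ trivially because $\Lambda$ is nondegenerate.

\subsection{Symmetric pairs}

Define an involution $\theta$ of $\fg$ by $\theta(e_i)=-f_{\tau i}$, $\theta(f_i)=-e_{\tau i}$ and $\theta(h_i)=-h_{\tau i}$. The homomorphism of Lemma \ref{lem:FB} commutes with $\theta$. Put
\[
\fk=\fg^\theta,\qquad b_i=f_i-e_{\tau i},\qquad t_i=h_i-h_{\tau i},\qquad \ft=\sum_i\C t_i.
\]
The $\imath$quantum group of $(Q,\tau)$, with generators $B_i=F_i-E_{\tau i}K_i^{-1}$, specializes to $U(\fk)$ at $v=1$ \cite[\S10]{Ko14}. The following presentation is the classical limit of the one in \cite{CLW21}; see also \cite{Be89}.

\begin{proposition}\label{prop:Serre}
The Lie algebra $\fk$ is generated by the abelian Lie algebra $\ft$ and the elements $b_i$, subject to the following relations, in which $j\ne i$ except in \eqref{rel1}:
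\begin{align}
[t_i,b_j]&=-(c_{ij}-c_{\tau i,j})b_j,\label{rel1}\\
[b_i,b_{\tau i}]&=t_i,\quad\text{if }c_{i,\tau i}=0,\label{rel2}\\
(\ad b_i)^{1-c_{ij}}b_j&=0,\quad\text{if }\tau i\ne i,\text{ and either }j\ne\tau i\text{ or }i\in\I_-,\label{rel3}\\
\prod_{k=0}^{-c_{ij}}\big(\ad b_i-\sqrt{-1}(c_{ij}+2k)\big)b_j&=0,\quad\text{if }\tau i=i.\label{rel4}
\end{align}
\end{proposition}

\begin{proof}
Relations \eqref{rel1} and \eqref{rel2} are immediate. Since $b_j=f_j+\theta f_j$, it suffices to check the other two with $f_j$ in place of $b_j$. If $\tau i=i$, then $f_j$ generates a simple module of dimension $1-c_{ij}$ over the $i$th copy of $\mathfrak{sl}_2$. This gives \eqref{rel4}.

If $\tau i\ne i$, then $f_i$ and $e_{\tau i}$ commute. So for $n=1-c_{ij}$, the element $(\ad b_i)^nf_j$ is a combination of the terms $(\ad f_i)^{n-k}(\ad e_{\tau i})^kf_j$. The term with $k=0$ vanishes by the Serre relation. The others vanish unless $j=\tau i$ and $k\le2$. In that case $n\ge3$, and they are multiples of $(\ad f_i)^{n-1}h_j=0$ and $(\ad f_i)^{n-2}e_j=0$. This gives \eqref{rel3}.

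Let $\widetilde\fk$ be the Lie algebra with this presentation, filtered by the degree in the $b_i$. Its associated graded algebra is a quotient of $\ft\ltimes\fn^-$. On the other hand $\fk=\ft\oplus(1+\theta)\fn^-$ is filtered by height. A Lie word of length $d$ in the $b_i$ equals $(1+\theta)$ applied to the same word in the $f_i$, up to terms of height less than $d$. Hence $\widetilde\fk\to\fk$ is an isomorphism on associated graded spaces.
\end{proof}

Each relation is homogeneous in the generators $b_i$ with $i\in\I_-$. This proves the next statement.

\begin{corollary}\label{cor:grading}
There is an $\N$-grading on $\fk$ in which $b_i$ has degree $1$ for $i\in\I_-$, while $\ft$ and the $b_i$ with $i\in\I_+$ have degree $0$.
\end{corollary}

\begin{proposition}\label{prop:faithful}
The Lie algebra $\fk$ acts faithfully by zero modes on every nonzero $\theta$-twisted $V$-module $M$. The action commutes with all $L_m$.
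\end{proposition}

\begin{proof}
Lemma \ref{lem:FB} maps $\fk$ to $V^\theta/\partial V^\theta$, which acts on $M$ by \eqref{eq:zero}. The generators of $\fk$ are represented by primary vectors of weight $1$, so their zero modes commute with all $L_m$.

Suppose that $x\in\fk$ acts as zero on $M$. By \eqref{eq:zero}, $Y_M(x\cdot c,z)=0$ for all $c\in V$. The ideal $\{c\mid Y_M(c,z)=0\}$ does not contain the vacuum, so it is zero because $V$ is simple. Thus $x$ acts as zero on $V$, and $x=0$ by Lemma \ref{lem:FB}.
\end{proof}

\section{Higher spin modules in twisted Fock spaces}
\label{sec:spin}

Throughout this section we assume:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\tau=\Id,\ \text{$Q$ is connected},\ c_{ij}\in\{0,-1\}\text{ for }i\ne j,\\
\text{and $C$ is nondegenerate but not positive definite.}
\end{gathered}
\end{equation}
Then $\Lambda=\Z^\I$ and $r=|\I|\ge4$. The types $E_n$ with $n\ge10$ are examples.

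\subsection{Twisted Fock spaces}

Let $\cf=\bigoplus_{N\ge0}\cf_N$ be the polynomial algebra on generators $p_n(h)$ of degree $n$, which are linear in $h\in\fh$. In this section the index $n$ of these generators is always odd and positive. Let $\partial_n(h)$ be the derivation with $\partial_n(h)p_m(h')=\delta_{mn}(h,h')$. For $\alpha\in\fh$, put
\begin{equation}\label{eq:X}
X(\alpha,u)=\exp\Big(\sum_np_n(\alpha)u^n\Big)\exp\Big(-\sum_n\tfrac2n\,\partial_n(\alpha)u^{-n}\Big),
\end{equation}
and let $X_\alpha=X_{-\alpha}$ be its constant term in $u$. The operator $X_\alpha$ preserves each $\cf_N$, and on $\cf_N$ it depends polynomially on $\alpha$. The group $O(\fh)$ acts on $\cf$, and $gX_\alpha g^{-1}=X_{g\alpha}$.

Let $\cc$ be the algebra with basis $\Gamma_\gamma$, $\gamma\in\Lambda/2\Lambda$, and product $\Gamma_\gamma\Gamma_{\gamma'}=(-1)^{\langle\gamma,\gamma'\rangle}\Gamma_{\gamma+\gamma'}$. It is a direct sum of matrix algebras of size $2^\ell$, where $2\ell$ is the rank of $C$ modulo $2$. By \cite[Chapter 9]{FLM88}, $\cf\otimes\cc$ is a $\theta$-twisted $V$-module with
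\[
Y(e^\lambda,z)=(4z)^{-(\lambda,\lambda)/2}X(\lambda,z^{1/2})\otimes\Gamma_\lambda.
\]
So if $(\alpha,\alpha)=2$, the zero mode of $e^\alpha+e^{-\alpha}$ is $\frac12X_\alpha\otimes\Gamma_\alpha$. In particular $\fk$ acts on $\cf\otimes\cc$ by
\begin{equation}\label{eq:action}
b_i\longmapsto-\tfrac12X_{\alpha_i}\otimes\Gamma_{\alpha_i}.
\end{equation}

The Virasoro operators act on $\cf$ with central charge $r$. They commute with $O(\fh)$, we have $L_m\cf_N\subset\cf_{N-2m}$, and $L_0=\frac N2+\frac r{16}$ on $\cf_N$. The quadric
\[
\bS=\{\alpha\in\fh\mid(\alpha,\alpha)=2\}
\]
is a single $SO(\fh)$-orbit. Hence Proposition \ref{prop:faithful} shows that the $L_m$ commute with $X_\alpha$ for all $\alpha\in\bS$.

We give $\cf$ the $O(\fh)$-invariant symmetric bilinear form for which $(1,1)=1$ and the transpose of $p_n(h)$ is $\frac2n\partial_n(h)$. Then $L_m^T=L_{-m}$. Also $X(\alpha,u)^T=X(\alpha,-u^{-1})$, so $X_\alpha$ is symmetric. An orthonormal basis of $\fh$ determines a positive definite real form of $\cf$ that is stable under the $L_m$. Thus $\cf$ is a unitary Virasoro module.

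\subsection{Higher spin modules}

Define
\[
\cp_N=\{w\in\cf_N\mid L_mw=0\text{ for all }m>0\},\qquad d_N=\dim\cp_N.
\]
This space is stable under $O(\fh)$ and under all $X_\alpha$ with $\alpha\in\bS$. The bilinear form is nondegenerate on it, since it is positive definite on a real form.

Let $\fs_N$ be the image of $\fk$ in $\End(\cp_N)\otimes\cc$. This algebra has the anti-involution $Y\otimes\Gamma_\gamma\mapsto Y^T\otimes\Gamma_\gamma^{-1}$. Let $\ck_N$ be the Lie algebra of its skew elements.

\begin{theorem}\label{thm:spin}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item The $\fk$-module $\cf\otimes\cc$ is a direct sum of copies of the modules $\cp_N\otimes\cc$, and
\[
\sum_{N\ge0}d_Nt^N=\prod_{m\ge1}\frac{1-t^{2m}}{(1-t^{2m-1})^r}.
\]
\item For $N\ge1$ we have $\fs_N=[\ck_N,\ck_N]$. This is a direct sum of Lie algebras of the forms $\mathfrak{so}_D$, $\mathfrak{sp}_D$ and $\mathfrak{sl}_D$, with $D=2^\ell d_N$.
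\item For $N\ge1$ and every simple $\cc$-module $S$, the $\fk$-module $\cp_N\otimes S$ is simple.
\end{enumerate}
\end{theorem}

We prove the theorem in the next three subsections. We use the following consequence of the Kac determinant formula \cite[Lecture 8]{KR87}: a Verma module over the Virasoro algebra with central charge $>1$ and conformal weight $>0$ is simple. In particular, each nonzero vector of $\cp_N$ generates a simple Verma module.

\subsection{A building block}

Fix $N\ge1$. Let $\cx\subset\End(\cf_0\oplus\dots\oplus\cf_N)$ be the span of the $X_\alpha$ with $\alpha\in\bS$. It is stable under conjugation by $O(\fh)$.

Choose isotropic vectors $k,k'\in\fh$ with $(k,k')=1$, and let $\fh_\perp$ be the orthogonal complement of their span. Let $\C^*\subset O(\fh)$ act with weights $1$, $-1$, $0$ on $k$, $k'$, $\fh_\perp$. From now on in this section, \emph{weight} refers to this action. Put
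\[
x_n=p_n(k),\qquad y_n=p_n(k'),\qquad\text{so that}\quad\partial_n(k)=\frac{\partial}{\partial y_n},\quad\partial_n(k')=\frac{\partial}{\partial x_n}.
\]
The weights of $\cf_N$ lie between $-N$ and $N$. The extreme weight spaces are $\C y_1^N$ and $\C x_1^N$, and $(x_1^N,y_1^N)\neq0$. Both lie in $\cp_N$, since the $L_m$ preserve weights. Let $\cx_{>0}$ be the sum of the positive weight spaces of $\cx$. The following lemma is proved in \S\ref{subsec:lemma}.

\begin{lemma}\label{lem:highest}
Let $w\in\cf_N$ have weight $a$, where $0\le a\le N$, and suppose that $\cx_{>0}w=0$. Then $w$ lies in the Virasoro submodule generated by $x_1^a$.
\end{lemma}

Let $\Sym$ and $\Skew$ be the spaces of symmetric and skew-symmetric operators on $\cp_N$. Let $\cj\subset\Sym$ be the smallest subspace that contains $\cx|_{\cp_N}$ and is closed under $\{Y,Z\}=YZ+ZY$.

\begin{proposition}\label{prop:Jordan}
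We have $\cj=\Sym$.
\end{proposition}

\begin{proof}
For $w\in\cp_N$, let $R_w$ be the operator $w'\mapsto(w,w')w$.

\emph{Step 1: operators of rank one.} Take $\epsilon\in\bS\cap\fh_\perp$. Then $\epsilon+sk\in\bS$ for all $s$. The coefficient of $s^{2N}$ in $X_{\epsilon+sk}$ belongs to $\cx$ and has weight $2N$. It therefore kills every weight space of $\cf_N$ except $\C y_1^N$. By \eqref{eq:X} it sends $y_1^N$ to $\frac{(-2)^N}{N!}x_1^N$. So it restricts to a nonzero multiple of $R_{x_1^N}$. As $k$ was any nonzero isotropic vector, $R_w\in\cj$ for all $w$ in
\[
\Sigma_0=\{p_1(h)^N\mid h\in\fh,\ (h,h)=0\}.
\]

\emph{Step 2: $\Sigma_0$ generates $\cp_N$ under $\cx$.} Let $E\subset\cp_N$ be the orthogonal complement of the $\cx$-submodule generated by $\Sigma_0$. It is stable under $\cx$ and $O(\fh)$. Suppose that $E\ne0$, and let $w\in E$ be a nonzero vector of the largest weight $a$. The weights of an $O(\fh)$-module are symmetric about $0$, so $a\ge0$. Also $a<N$, because $x_1^N$ is not orthogonal to $y_1^N\in\Sigma_0$. By maximality, $\cx_{>0}w=0$. By Lemma \ref{lem:highest}, $w$ is then a singular vector of positive level in the Verma module generated by $x_1^a$. That module is simple, a contradiction. So $E=0$.

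\emph{Step 3.} For $d\ge1$, put
\[
\Sigma_d=\{Y_1\cdots Y_dw\mid Y_1,\dots,Y_d\in\C\Id+\cj,\ w\in\Sigma_0\}.
\]
For $Y\in\C\Id+\cj$ and $Z\in\cj$ we have $2YZY=\{Y,\{Y,Z\}\}-\{Y^2,Z\}\in\cj$. Since $YR_wY=R_{Yw}$, Step 1 gives $R_w\in\cj$ for all $w\in\Sigma_d$. By Step 2 we can choose $d$ such that $\Sigma_d$ spans $\cp_N$. The isotropic cone is irreducible as $r\ge3$, so $\Sigma_d$ is irreducible in the Zariski topology.

For $w,w'\in\Sigma_d$ we have
\[
\{R_w,R_{w'}\}=(w,w')\,(R_{w+w'}-R_w-R_{w'}).
\]
The function $(w,w')$ is not identically zero on $\Sigma_d\times\Sigma_d$. Hence $R_{w+w'}-R_w-R_{w'}$ lies in $\cj$ on a dense subset of $\Sigma_d\times\Sigma_d$, and therefore on all of it. This expression is bilinear in $w$ and $w'$, and its values span $\Sym$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spin}}

(1) By unitarity, $\cf$ is a direct sum of simple highest weight Virasoro modules. These are Verma modules, and their multiplicity spaces are the $\cp_N$. The action of $\fk$ commutes with the $L_m$, which gives the first assertion. Comparing graded dimensions gives
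\[
\prod_{m\ge1}(1-t^{2m-1})^{-r}=\Big(\sum_Nd_Nt^N\Big)\prod_{m\ge1}(1-t^{2m})^{-1}.
\]
We note for later use that $d_N$ is strictly increasing. Indeed, by the Gauss identity,
\[
\sum_Nd_Nt^N=\Big(\sum_{m\ge0}t^{m(m+1)/2}\Big)\prod_{m\ge1}(1-t^{2m-1})^{1-r},
\]
and this series still has positive coefficients after multiplication by $1-t$.

(2) Let $\beta$ be a real root. By Lemma \ref{lem:FB}, the root space $\fg_\beta$ maps onto $\C e^\beta$. Hence $X_\beta\otimes\Gamma_\beta\in\fs_N$.

The theorem of Benoist and de la Harpe \cite{BH04} states that an irreducible Coxeter group of finite rank, whose Tits form is nondegenerate and not positive, is Zariski dense in the orthogonal group of that form. By \eqref{eq:hyp} it applies to the Weyl group $W\subset O(\fh)$. The kernel $W_2$ of the action of $W$ on $\Lambda/2\Lambda$ has finite index, so its closure contains $SO(\fh)$. Thus $W_2\beta$ is Zariski dense in $\bS$. It consists of real roots congruent to $\beta$ modulo $2\Lambda$, and we conclude that
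\begin{equation}\label{eq:dense}
X_\alpha\otimes\Gamma_\beta\in\fs_N\qquad\text{for all }\alpha\in\bS\text{ and all real roots }\beta.
\end{equation}

The brackets in $\End(\cp_N)\otimes\cc$ are
\begin{equation}\label{eq:bracket}
[Y\otimes\Gamma_\gamma,Z\otimes\Gamma_{\gamma'}]=\pm\big(YZ-(-1)^{(\gamma,\gamma')}ZY\big)\otimes\Gamma_{\gamma+\gamma'}.
\end{equation}
Given $i\in\I$, choose $j$ with $c_{ij}=-1$. The classes of the roots $\alpha_i$, $\alpha_j$, $\alpha_i+\alpha_j$ have odd pairings with one another, and each is the sum of the other two. So the set of $Y$ such that $Y\otimes\Gamma_\gamma\in\fs_N$ for all three classes $\gamma$ is closed under $\{\cdot,\cdot\}$. By \eqref{eq:dense} and Proposition \ref{prop:Jordan},
\begin{equation}\label{eq:Sym}
\Sym\otimes\,\Gamma_{\alpha_i}\subset\fs_N\qquad(i\in\I).
\end{equation}

Call $\gamma\in\Lambda/2\Lambda$ odd or even according to the parity of $\langle\gamma,\gamma\rangle$. Call it central if $(\gamma,\alpha_i)$ is even for all $i$. Then
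\[
\ck_N=\bigoplus_{\gamma\text{ odd}}\Sym\otimes\,\Gamma_\gamma\ \oplus\bigoplus_{\gamma\text{ even}}\Skew\otimes\,\Gamma_\gamma.
\]
Let $\ck'\subset\ck_N$ be the subspace of elements whose components at central $\gamma$ are traceless. If $\gamma+\gamma'$ is central, then $(\gamma,\gamma')$ is even, so \eqref{eq:bracket} gives $[\ck_N,\ck_N]\subset\ck'$. The Lie algebra $\fk$ is perfect by \eqref{rel4}, and $\fs_N\subset\ck_N$ by \eqref{eq:action}. Hence $\fs_N\subset[\ck_N,\ck_N]\subset\ck'$, and it remains to show that $\ck'\subset\fs_N$.

Let $\Sym_0$ be the traceless part of $\Sym$. Put $T_\gamma=\Sym_0$ for odd $\gamma$ and $T_\gamma=\Skew$ for even $\gamma$. Since $d_N\ge r\ge4$, we have
\[
[\Sym,\Sym_0]=\Skew,\qquad[\Sym,\Skew]=\Sym_0.
\]
Suppose that $T_\gamma\otimes\Gamma_\gamma\subset\fs_N$, and bracket this space with \eqref{eq:Sym}. If $(\gamma,\alpha_i)$ is even, then $\gamma+\alpha_i$ and $\gamma$ have opposite parities, and the displayed identities apply. If $(\gamma,\alpha_i)$ is odd, the parities agree, and we use $\Id\in\Sym$. In both cases we obtain $T_{\gamma+\alpha_i}\otimes\Gamma_{\gamma+\alpha_i}\subset\fs_N$. Starting from \eqref{eq:Sym}, we find $T_\gamma\otimes\Gamma_\gamma\subset\fs_N$ for all $\gamma$.

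Finally let $\gamma$ be odd and not central. Choose $i$ with $(\gamma,\alpha_i)$ odd. Then $\gamma+\alpha_i$ is odd, so $\{\Sym,\Sym_0\}\otimes\Gamma_\gamma\subset\fs_N$. The space $\{\Sym,\Sym_0\}$ contains operators of nonzero trace. Thus $\ck'\subset\fs_N$.

The algebra $\End(\cp_N)\otimes\cc$ is a direct sum of matrix algebras of size $D$. A summand that is stable under the anti-involution contributes $\mathfrak{so}_D$ or $\mathfrak{sp}_D$ to $[\ck_N,\ck_N]$. A pair of exchanged summands contributes $\mathfrak{sl}_D$.

(3) Products of two symmetric operators span $\End(\cp_N)$. So by \eqref{eq:Sym}, $\fs_N$ generates $\End(\cp_N)\otimes\cc$ as an associative algebra. \qed

\subsection{Proof of Lemma \ref{lem:highest}}
\label{subsec:lemma}

Let $Z$ be the space of vectors of weight $a$ in $\cf_N$ that are killed by $\cx_{>0}$. Write a nonzero $w\in Z$ as a polynomial in $x_1$:
\[
w=x_1^ew_0+(\text{terms of lower degree in }x_1),\qquad w_0\ne0.
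\]
We claim that $w_0\in\C[y_1,y_3,y_5,\dots]$.

Take $\epsilon\in\bS\cap\fh_\perp$. For small $s$ and $s'$ the vector
\[
\alpha=\sqrt{1-ss'}\,\epsilon+sk+s'k'
\]
lies in $\bS$. The Taylor coefficient $X_{m,j}$ of $s^ms'^j$ in $X_\alpha$ belongs to $\cx$ and has weight $m-j$. Hence $X_{m,j}w=0$ for $m>j$.

In \eqref{eq:X}, multiplication by $x_1$ occurs only in the factor $\exp(sx_1u)$. So $X_{m,j}$ raises the degree in $x_1$ by at most $m$. The part that raises it by exactly $m$ is obtained by taking all of $s^m$ from this factor, setting $s=0$ elsewhere, and deleting $\partial/\partial x_1$. We extract the coefficient of $x_1^{m+e}$ in $X_{m,j}w$ for $j=0$ and $j=1$. This gives
\begin{align}
[u^{-m}]\ X(\epsilon,u)w_0&=0\qquad(m\ge1),\label{eq:j0}\\
[u^{-m}]\ X(\epsilon,u)\phi(u)w_0&=0\qquad(m\ge2),\label{eq:j1}
\end{align}
where $[u^{-m}]$ denotes the coefficient of $u^{-m}$ and
\[
\phi(u)=\sum_{n\ge1}y_nu^n-\sum_{n\ge3}\frac2n\frac{\partial}{\partial x_n}u^{-n}.
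\]

The first factor of $X(\epsilon,u)$ is an invertible power series in $u$. So \eqref{eq:j0} says that $\exp(-\sum_n\frac2n\partial_n(\epsilon)u^{-n})w_0$ contains no negative power of $u$. It therefore equals $w_0$, and $\partial_n(\epsilon)w_0=0$ for all $n$. The vectors $\epsilon$ span $\fh_\perp$. Hence $w_0$ does not involve the variables $p_n(h)$ with $h\in\fh_\perp$.

Now set these variables to zero in \eqref{eq:j1}. The result is $[u^{-m}]\phi(u)w_0=0$ for $m\ge2$, that is, $\partial w_0/\partial x_n=0$ for all $n\ge3$. This proves the claim.

Filter $Z$ by the degree in $x_1$. By the claim, $\dim Z$ is at most the number of monomials $x_1^ey_{n_1}\cdots y_{n_l}$ of degree $N$ and weight $a$. These conditions read
\[
e=a+l,\qquad\sum_{i=1}^l\frac{n_i+1}2=\frac{N-a}2.
\]
So the bound is the number of partitions of $(N-a)/2$, and it is zero if $N-a$ is odd. This number is also the dimension of the intersection of $\cf_N$ with the Verma module generated by $x_1^a$. That intersection lies in $Z$, because $\cx_{>0}$ kills $x_1^a$ and the $L_m$ commute with $\cx$ and preserve weights. Hence it equals $Z$. \qed

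\section{Symmetric pairs and finite-dimensional modules}
\label{sec:main}

We return to arbitrary $\imath$quivers. Recall the matrix $C^\imath$ from \eqref{eq:Ci}.

\begin{theorem}\label{thm:main}
Let $(Q,\tau)$ be an $\imath$quiver without loops. Then $\fk$ is residually finite-dimensional if and only if $C^\imath$ is positive definite.
\end{theorem}

\begin{proof}
Suppose that $C^\imath$ is positive definite. Let $M$ be the module of Proposition \ref{prop:twisted}. Let $\fk_0$ be the degree zero part of $\fk$ for the grading of Corollary \ref{cor:grading}. It is generated by $\ft$ and the $b_i$ with $i\in\I_+$.

We first show that $\fk_0$ acts locally finitely on $M$. It commutes with $L_0$, and it shifts $\mu$ by elements of the lattice
\[
\Xi=\sum_{i\in\I_+}\Z\,\pi(\alpha_i)=\sum_{i\in\J}\Z\cdot\tfrac12(\alpha_i-\alpha_{\tau i}).
\]
Hence $U(\fk_0)M_{n,\mu}$ lies in the sum of those $M_{n',\mu+\nu}$ for which $\nu\in\Xi$ and
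\[
n'+\tfrac12(\mu+\nu,\mu+\nu)=n+\tfrac12(\mu,\mu).
\]
By \eqref{eq:Ci}, $\Xi$ is positive definite. Since $n'\ge0$, there are finitely many such pairs $(n',\nu)$, which proves local finiteness.

Now let $0\ne x\in\fk$, with top homogeneous component $x_d$ of degree $d$. By Proposition \ref{prop:faithful}, there is $w\in M$ with $x_dw\ne0$. Make $M[s]/(s^{d+1})$ a $\fk$-module by letting a homogeneous element $y$ act as $s^{\deg y}y$. Then $x$ does not kill $w$ in this module. The submodule generated by $w$ is contained in $\bigoplus_{j=0}^ds^jM^{(j)}$, where
\[
M^{(0)}=U(\fk_0)w,\qquad M^{(j+1)}=U(\fk_0)\sum_{i\in\I_-}b_iM^{(j)}.
\]
These spaces are finite-dimensional by induction. So $\fk$ is residually finite-dimensional.

Conversely, suppose that $C^\imath$ is not positive definite. Then it has an indecomposable block $\J'\subset\J$ and a nonzero real vector $(a_i)_{i\in\J'}$ with $\sum_{i,j}a_ia_jc^\imath_{ij}\le0$. We show that the nonzero element $t=\sum_ia_it_i$ acts as zero in every finite-dimensional representation $\rho$.

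For $i\in\J'$, relations \eqref{rel1} and \eqref{rel2} show that $(b_{\tau i},t_i,-b_i)$ is an $\mathfrak{sl}_2$-triple. So the commuting operators $\rho(t_i)$ are diagonalizable with integer eigenvalues. Let $T(y,y')=\tr(\rho(y)\rho(y'))$. By invariance,
\[
T(t_i,t_j)=T(b_i,[b_{\tau i},t_j])=\lambda_ic^\imath_{ij},\qquad\text{where }\lambda_i=-T(b_i,b_{\tau i}).
\]
As $T$ and $C^\imath$ are symmetric and $\J'$ is indecomposable, all $\lambda_i$ have a common value $\lambda$. Moreover $2\lambda=T(t_i,t_i)\ge0$. Thus $\tr\rho(t)^2=\lambda\sum_{i,j}a_ia_jc^\imath_{ij}\le0$. Since $\rho(t)$ is diagonalizable with real eigenvalues, it is zero.
\end{proof}

\begin{corollary}\label{cor:split}
Let $\fg$ be the derived Kac-Moody algebra of any symmetrizable generalized Cartan matrix. Then the fixed point subalgebra of its Chevalley involution is residually finite-dimensional.
\end{corollary}

\begin{proof}
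In symmetric type this is Theorem \ref{thm:main} with $\tau=\Id$, for which $\J$ is empty. In general we unfold. Choose positive integers $n_i$ with $c_{ij}n_j=c_{ji}n_i$, and sets $\widetilde\I_i$ of size $n_i$. There is a graph on $\bigsqcup_i\widetilde\I_i$, with multiple edges allowed and no edges inside any $\widetilde\I_i$, in which each vertex of $\widetilde\I_j$ is joined to $\widetilde\I_i$ by $-c_{ij}$ edges for $i\neq j$. Let $\widetilde\fg$ be its Kac-Moody algebra.

The sums of the Chevalley generators over the sets $\widetilde\I_i$ satisfy the Chevalley-Serre relations of $\fg$. The resulting map $\fg\to\widetilde\fg$ commutes with the Chevalley involutions. Its kernel is a graded ideal that meets $\bigoplus_i\C h_i$ trivially, so the map is injective. A subalgebra of a residually finite-dimensional Lie algebra has the same property.
\end{proof}

\begin{corollary}\label{cor:dense}
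Assume \eqref{eq:hyp}. Then $\fk\to\prod_{N\ge0}\fs_N$ is injective, and $\fk\to\prod_{N=1}^{n}\fs_N$ is surjective for all $n$. In particular, $\fk$ has infinitely many pairwise non-isomorphic finite-dimensional simple quotients. For $N\ge1$,
\[
\fs_N\cong\mathfrak{so}_{32d_N}\ \text{ in type }E_{10},\qquad\fs_N\cong\mathfrak{sl}_{32d_N}\ \text{ in type }E_{11}.
\]
\end{corollary}

\begin{proof}
Injectivity follows from Proposition \ref{prop:faithful} and Theorem \ref{thm:spin}(1). For $N\ge1$, the integers $D=2^\ell d_N$ are at least $8$ and strictly increase with $N$. So the semisimple Lie algebras $\fs_N$ have no simple factor in common, and surjectivity follows.

The lattice $E_{10}$ is the orthogonal sum of $E_8$ and a hyperbolic plane. Thus $\cc$ is the algebra of $32\times32$ matrices, and there are $120\cdot3+136=496$ odd classes. Since $496=\dim\mathfrak{so}_{32}$, the anti-involution is of orthogonal type.

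The lattice $E_{11}$ is the orthogonal sum $E_{10}\oplus A_1$, and the generator of $A_1$ is central and odd. So $\cc$ has two matrix summands of size $32$, and the anti-involution exchanges them.
\end{proof}

\begin{remark}
In type $E_{10}$, the dimensions $32d_N$ for $N=0,1,\dots,6$ are
\[
32,\quad320,\quad1728,\quad7040,\quad24288,\quad74304,\quad207680.
\]
The case $N=0$ is the spin module, for which $\fs_0=\mathfrak{so}_{32}$ \cite{HKL15}. On $\cf_1=\fh$ and $\cf_2=S^2\fh$, formula \eqref{eq:X} gives $\frac12X_\alpha=s_\alpha-\frac12$ for $\alpha\in\bS$, where $s_\alpha$ is the reflection. These are the spin $\frac32$ and spin $\frac52$ modules of \cite{DKN06,BHP06,KN13,LK18}. For $N=3$ the dimension agrees with that of the spin $\frac72$ module of \cite{KN13}; we have not compared the formulas. By Corollary \ref{cor:dense}, no member of the series is a subquotient of a tensor product of earlier members.
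\end{remark}

\begin{remark}\label{rem:quantum}
For an $\imath$quiver of diagonal type, $\fk$ is itself a Kac-Moody algebra with Cartan matrix $C^\imath$. Theorem \ref{thm:main} then reduces to the known fact that such an algebra is residually finite-dimensional only in finite type.

It is natural to ask whether the same criterion holds for $\Ui$ at generic $v$, and whether the modules $\cp_N\otimes S$ deform to it. Our arguments use the $O(\fh)$-symmetry and the Virasoro action, for which we have no quantum substitute. We leave both questions open.
\end{remark}

\end{document}
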